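\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Newt}{\mathrm{Newt}}

\title{K-stability of the hypersurfaces $xy=f(z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all K-polystable Fano cones $xy=f(z)$, and we describe the minimizer of the normalized volume of every singularity of this form, in every dimension. We also show that K-stability of a pair $(\mathbb{P}^n,\Delta)$ coincides with GIT stability in the sharp range $\deg\Delta<\frac{n+1}{n}$.
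\end{abstract}

\maketitle

Let $P\in(X,\Delta)$ be a complex klt singularity of dimension $n$. Among the valuations centered at $P$, the normalized volume
$$
\hvol(v)=A_{X,\Delta}(v)^n\,\vol(v)
$$
of \cite{Li} has a minimizer, which is unique up to scaling \cite{Blum,XZ1}. Its graded ring defines a K-semistable Fano cone \cite{LX,XZ2}, and this cone degenerates further to a unique K-polystable one \cite{LWX}. A Fano variety is K-semistable exactly when the minimizer on its affine cone is given by the grading. So finding the minimizer is the local form of the Calabi problem.

For Fano threefolds, the Calabi problem is being solved one family at a time \cite{ACC}. For instance, Cheltsov and Park \cite{CP} found all K-polystable members of the one-parameter family No.~2.22, using a finite group action and estimates along flags. In this note we treat a class in which the dimension, the degree and the number of moduli are unbounded, and the singularities need not be isolated. We do not settle any of the families of smooth Fano threefolds that remain open.

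Let $S$ be a smooth variety of dimension $m=n-1$, let $O\in S$ be a point, and let $f$ be a non-zero regular function that vanishes at $O$. Set
$$
X=\big\{xy=f\big\}\subset\mathbb{A}^2\times S,\qquad P=(0,0,O).
$$
Then $X$ is klt. By the splitting lemma, every normal hypersurface double point whose quadratic part has rank at least $2$ is \'etale locally of this form.

Take regular parameters $z_1,\dots,z_m$ at $O$, and give them positive real weights $a_1,\dots,a_m$. Let $d_a$ be the weighted order of $f$, and let $f_a$ be its initial form. Giving both $x$ and $y$ the weight $d_a/2$, we obtain a valuation $v_{z,a}$ on $X$. Its graded ring is $\mathbb{C}[x,y,z]/(xy-f_a)$, its log discrepancy is $\sum a_i$, and
\begin{equation}
\label{eq:volume}\tag{$\bigstar$}
\hvol(v_{z,a})=\frac{4(a_1+\dots+a_m)^{n}}{d_a\,a_1\cdots a_m}.
\end{equation}
Such weighted blow ups were proposed in \cite{Li} as candidate minimizers for simple singularities. Our main result says that no other valuations are needed for any $f$.

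\begin{theoremA}
The minimizer of the normalized volume of $P\in X$ is $v_{z,a}$ for some $z$ and $a$. Thus the local volume of $X$ at $P$ is the minimum of \eqref{eq:volume}. Both the K-semistable and the K-polystable degenerations of $P\in X$ are hypersurfaces of the form $xy=g(z)$.
\end{theoremA}

The condition on the rank of the quadratic part cannot be weakened.

\begin{example}
Suppose that $n\geqslant 4$. Let $q$ be a non-degenerate quadratic form in $z_1,\dots,z_{n-1}$, and consider the hypersurface $x^2=y^3+q(z)^5$. Introduce a new coordinate $t=q(z)$, and give $x$, $y$, $t$, $z_i$ the weights $30$, $20$, $12$, $\frac{n-2}{n-3}$. The resulting valuation degenerates the hypersurface to
$$
\big\{x^2=y^3+t^5\big\}\times\big\{q=0\big\}.
$$
On each factor the weights give the K-semistable Reeb vector whose log discrepancy is the dimension. So the product is K-semistable, and the valuation is the minimizer by \cite{LX}. This product has embedding dimension $n+2$.
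\end{example}

Now suppose that $f$ is a polynomial, weighted homogeneous of degree $d$ for positive real weights $a_i$. Scale the weights so that $\sum a_i=n$. Then $X$ is a Fano cone with Reeb vector $\xi=(\frac d2,\frac d2,a_1,\dots,a_m)$. By \emph{graded coordinates} we mean weighted homogeneous generators of $\mathbb{C}[z]$ of weights $a_1,\dots,a_m$. In such coordinates, let $\Newt(f)$ be the Newton polytope of $f$. For a face $\Phi$, let $f_\Phi$ be the sum of the terms of $f$ that lie on $\Phi$. Set
$$
\mathbf{p}=d\Big(1-\frac{1}{a_1},\dots,1-\frac{1}{a_m}\Big).
$$

\begin{theoremB}
The cone $(X,\xi)$ is K-semistable if and only if $\mathbf{p}\in\Newt(f)$ in all graded coordinates. In this case, it is K-polystable if and only if, for all graded coordinates and every face $\Phi$ containing $\mathbf{p}$, the hypersurfaces $\{f_\Phi=0\}$ and $\{f=0\}$ differ by a graded change of coordinates.
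\end{theoremB}

For $f=z_1^p+z_2^q$ this recovers the condition $\frac12<\frac pq<2$ of Collins and Sz\'ekelyhidi \cite{CS}. Brieskorn--Pham polynomials were treated in \cite{LST}. If $f$ is a form of degree $D$, then $\mathbf{p}=(\frac Dm,\dots,\frac Dm)$, and Theorem~B becomes the Hilbert--Mumford criterion. A K-polystable Fano cone with an isolated singularity has a Ricci-flat K\"ahler cone metric \cite{CS}. So we get the following.

\begin{corollary}
Let $f$ be a form of any degree $D\geqslant 2$ in $m\geqslant 2$ variables. The cone $xy=f(z)$ is K-semistable (K-polystable) if and only if $f$ is GIT semistable (polystable). In particular, its link is a Sasaki--Einstein manifold for every smooth hypersurface $\{f=0\}\subset\mathbb{P}^{m-1}$.
\end{corollary}

The same argument applies to smooth varieties with a small boundary. Below, $\Delta$ is an effective $\mathbb{Q}$-divisor, and its GIT stability means that of an integral multiple.

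\begin{theoremC}
Let $n\geqslant 2$.
\begin{enumerate}
\item Let $(V,\Delta)$ be a klt pair with $V$ smooth of dimension $n$. Let $v$ be the minimizer at a closed point, scaled so that $A_{V,\Delta}(v)=n$. If $v(\Delta)\leqslant 1$, then $v$ is monomial in some regular parameters. This holds, for instance, if $(V,(n+1)\Delta)$ is log canonical.
\item If $\Delta$ is a divisor on $\mathbb{P}^n$ with $0<\deg\Delta<\frac{n+1}{n}$, then $(\mathbb{P}^n,\Delta)$ is K-semistable (K-polystable) if and only if $\Delta$ is GIT semistable (polystable).
\end{enumerate}
\end{theoremC}

The bound in (2) is sharp. Indeed, a smooth quadric $Q$ is GIT polystable, while for the pair $(\mathbb{P}^n,cQ)$ one has $\beta(Q)=\frac12-\frac{cn}{n+1}$, which is negative when $2c>\frac{n+1}{n}$. The equivalence in (2) was proved in \cite{ADL} for a hypersurface with a sufficiently small coefficient, and the exact bound was found there for plane curves.

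Here is an application to smooth Fano varieties. Take $n\geqslant 3$ and $1\leqslant\ell<n$, and let $R\subset\mathbb{P}^{n-1}$ be a smooth hypersurface of degree $2\ell$. Blow up $\mathbb{P}(\mathcal{O}\oplus\mathcal{O}(\ell))$ along the copy of $R$ in a section with ample normal bundle. The result is a Casagrande--Druel Fano $n$-fold \cite{CD}; for $(n,\ell)=(3,2)$ we get the family No.~3.9. By \cite{Mallory}, it is K-polystable if and only if $(\mathbb{P}^{n-1},cR)$ is, where $r=n/\ell$ and
$$
2c=\frac{\int_{r-1}^r(r-s)s^{n-1}ds}{\int_{r-1}^rs^{n-1}ds}\leqslant\frac{\int_{0}^r(r-s)s^{n-1}ds}{\int_{0}^rs^{n-1}ds}=\frac{r}{n+1}.
$$
Hence $\deg(cR)<1$, and Theorem~C gives the following.

\begin{corollary}
Every smooth Casagrande--Druel Fano variety over $\mathbb{P}^{n-1}$ is K-polystable.
\end{corollary}

Let us start the proofs. We fix a K-semistable log Fano cone $(Y,\Delta_Y,\xi)$ of dimension $n$, and write $Y=\mathrm{Spec}\,B$. We scale $\xi$ so that its log discrepancy is $n$. All three theorems follow from one statement.

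\begin{proposition}
Let $x_1,\dots,x_q\in B$ be non-zero homogeneous elements of positive weights $a_1,\dots,a_q$, none of which is a polynomial in the others. Suppose that
\begin{enumerate}
\item either $\sum(a_i-1)\leqslant 1$,
\item or all the weights are equal to $a$, and $(q-2)(a-1)<1$.
\end{enumerate}
Then $x_1,\dots,x_q$ are algebraically independent.
\end{proposition}

To prove it, we test K-semistability on valuations that come from a general point of the image of $(x_1,\dots,x_q)$. They need not be invariant under the torus. This extends the obstructions of Bishop and Lichnerowicz \cite{GMSY} to subrings of $B$. The use of a general point goes back to Fujita's volume bound \cite{Fujita}, and the use of Okounkov bodies to \cite{BJ}. The image of the limiting hyperplane system also plays the main role in the recent work on cubic and quartic hypersurfaces, see \cite{LiuXu} and the references there.

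For $0\ne g\in B$, let $\deg g$ be the largest weight of a homogeneous component of $g$, and let $g^{\mathrm{top}}$ be this component. Let $B_{<N}$ be the span of the homogeneous elements of weight less than $N$. The valuation $\mathrm{wt}_\xi$ is the minimizer on $Y$ \cite{LX}. So it is a K-semistable valuation in the sense of \cite[\S~3]{XZ1}, and the uniform estimate for basis type divisors proved there gives the following fact.
\begin{itemize}
\item[($\dagger$)] For every $\varepsilon\in(0,1)$, every sufficiently large integer $N$, and every homogeneous basis of $B_{<N}$ with product $G$, the pair
$$
\Big(Y,\ \Delta_Y+\frac{(1-\varepsilon)n}{\deg G}\,\mathrm{div}(G)\Big)
$$
is klt.
\end{itemize}

Let $Z\subset Y$ be an irreducible subvariety of codimension $k\geqslant 1$ that meets the smooth locus. Let $y_1,\dots,y_k\in B$ be regular parameters at its generic point, and let $\lambda_1,\dots,\lambda_k$ be positive integers. Order the exponents $\alpha\in\mathbb{N}^k$ by $\lambda\cdot\alpha$, and break ties lexicographically, so that the exponent with larger $\alpha_1$ comes first. For $0\ne g\in B$, let $o(g)$ be the first exponent in the expansion of $g$ along $Z$.

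\begin{lemma}
\label{lemma:density}
There is a bounded probability density $\rho$ on $\mathbb{R}_{\geqslant 0}^k$, with barycenter $(\mu_1,\dots,\mu_k)$, such that the following hold:
\begin{enumerate}
\item $\sum\lambda_i\mu_i\leqslant\sum\lambda_i$;
\item $\rho(\alpha+\gamma)\geqslant e^{-t}\rho(\alpha)$ for every $(t,\gamma)$ in the closed convex cone spanned by $(1,0)$ and the vectors $(\deg g,o(g))$;
\item if $o(g)$ is $r$ times the $i$-th basis vector, with $r>0$, then $\mu_i\geqslant r/\deg g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading coefficient of $g$ lies in $\mathbb{C}(Z)$. Apply to it the valuation of a full flag at a smooth point of $Z$. This extends $o$ to a valuation $\nu=(o,o')$ with value group $\mathbb{Z}^n$ and residue field $\mathbb{C}$. Consider the semigroup
$$
\Gamma=\big\{(N,\nu(g)) : N\geqslant 1,\ 0\ne g\in B_{<N}\big\}.
$$
It generates $\mathbb{Z}^{n+1}$. Its level $\Gamma_N$ has $\dim B_{<N}$ elements, and this number is asymptotic to a multiple of $N^n$. Hence the closed convex cone $\mathcal{C}$ spanned by $\Gamma$ has a compact slice $\mathcal{C}_1$ at level $1$, and the sets $\frac1N\Gamma_N$ equidistribute in this slice \cite[\S~1]{Boucksom}. Let $\rho$ be the normalized push forward of the measure $e^{-t}\,dt\,d\alpha\,d\alpha'$ on $\mathcal{C}$ to the coordinates $\alpha$. Then $\mu_i$ is $n+1$ times the average of $\alpha_i$ over $\mathcal{C}_1$.

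The inclusion $\mathcal{C}+\mathcal{C}\subset\mathcal{C}$ gives (2). In the situation of (3), it follows from (2) that the set $\{\alpha_i\geqslant sr\}$ has mass at least $e^{-s\deg g}$ for every $s\geqslant 0$. Integrating over $s$, we get (3).

To prove (1), set $u(g)=\lambda\cdot o(g)$. This is a divisorial valuation, and $A_{Y,\Delta_Y}(u)\leqslant\sum\lambda_i$. Choose a basis of $B_{<N}$ compatible both with $u$ and with the increasing filtration by $\deg$, and let $G$ be its product. The top components of the basis elements form a homogeneous basis with product $G^{\mathrm{top}}$. Moreover,
$$
\deg G\sim\frac{n}{n+1}\,N\dim B_{<N},\qquad u(G)\sim\frac{\sum\lambda_i\mu_i}{n+1}\,N\dim B_{<N}.
$$
Set $c=(1-\varepsilon)n/\deg G$. By ($\dagger$), the pair $(Y,\Delta_Y+c\,\mathrm{div}(G^{\mathrm{top}}))$ is klt for large $N$.

Choose a one-parameter subgroup whose direction is close to that of $\xi$. We may assume that it contracts $Y$ to the vertex, and that $G^{\mathrm{top}}$ is the component of $G$ of the largest weight $w$ for this subgroup. Then $\mathcal{G}(y,t)=t^wG(t^{-1}\cdot y)$ is regular on $Y\times\mathbb{A}^1$, and it restricts to $G^{\mathrm{top}}$ at $t=0$. By inversion of adjunction, the pair
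$$
\big(Y\times\mathbb{A}^1,\ \Delta_Y\times\mathbb{A}^1+c\,\mathrm{div}(\mathcal{G})\big)
$$
is klt near $t=0$. It is invariant under the diagonal action of $\mathbb{G}_m$, which contracts $Y\times\mathbb{A}^1$ to a point of the central fiber. So it is klt everywhere, and therefore $(Y,\Delta_Y+c\,\mathrm{div}(G))$ is klt. This gives $c\,u(G)<\sum\lambda_i$. Letting $N\to\infty$ and then $\varepsilon\to 0$, we obtain (1).
\end{proof}

\begin{lemma}
\label{lemma:Bishop}
Let $B'\subset B$ be a finitely generated graded subalgebra of dimension $k\geqslant 1$, and write $\dim B'_{<N}\sim\theta N^k/k!$. Then $\theta\leqslant 1$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of the fiber of $Y\to\mathrm{Spec}\,B'$ over a general point. Let $y_1,\dots,y_k\in B'$ be regular parameters at this point. By generic smoothness, we can apply Lemma~\ref{lemma:density} with all $\lambda_i=1$. The Okounkov body $\Pi\subset\mathbb{R}^k$ of the spaces $B'_{<N}$ with respect to $o$ has volume $\theta/k!$.

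For $s>s_0=-\log\sup\rho$, set
$$
K_s=\{\rho>e^{-s}\},\qquad r(s)=\big(k!\,\vol(K_s)\big)^{1/k}.
$$
Lemma~\ref{lemma:density}(2) gives $K_s+t\Pi\subset K_{s+t}$ for $t\geqslant 0$. So $r(s+t)\geqslant r(s)+t\theta^{1/k}$ by the Brunn--Minkowski inequality. Write $I_j=\int_{s_0}^\infty r(s)^je^{-s}ds$. Then $I_k=k!$, because $\rho$ has mass one. Among the subsets of $\mathbb{R}^k_{\geqslant 0}$ of given volume, the integral of $\sum\alpha_i$ is smallest for a simplex $\{\sum\alpha_i\leqslant r\}$. Therefore
$$
k\geqslant\sum\mu_i\geqslant\frac{k}{k+1}\cdot\frac{I_{k+1}}{I_k}.
$$
On the other hand, for $t>0$ we have
$$
I_{k+1}\geqslant\int_{s_0}^\infty r(s+t)^{k+1}e^{-s-t}ds\geqslant e^{-t}\Big(I_{k+1}+(k+1)t\theta^{1/k}I_k\Big).
$$
Letting $t\to 0$, we get $I_{k+1}\geqslant(k+1)\theta^{1/k}I_k$. Thus $\theta\leqslant 1$.
\end{proof}

\begin{proof}[Proof of Proposition]
Lemma~\ref{lemma:Bishop}, applied to $\mathbb{C}[x_i]$, shows that $a_i\geqslant 1$ for every $i$. So both hypotheses pass to subsets. Suppose that the elements are algebraically dependent, and let $x_1,\dots,x_j$ be a minimal dependent subset. The ideal of relations is generated by an irreducible weighted homogeneous polynomial $Q$, say of weight $\tau$. This polynomial has no linear terms, since otherwise one $x_i$ would be a polynomial in the others. Set $W=\{Q=0\}\subset\mathbb{A}^j$, so that $Y\to W$ is dominant.

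Assume first that (2) holds. Then $W$ is the cone over an irreducible hypersurface that is not a hyperplane, and $j\geqslant 3$. Let $Z$ be a component of the preimage of a general ruling of $W$ that dominates this ruling. The linear form $\varphi$ defining the tangent hyperplane vanishes along the ruling to order exactly $2$. Choose linear forms $y_1,\dots,y_{j-2}$ that are regular parameters along the ruling and such that $y_1^2$ occurs in $\varphi$. With all $\lambda_i=1$, we have $o(\varphi)=(2,0,\dots,0)$. So Lemma~\ref{lemma:density} gives
$$
j-2\geqslant\frac2a+\frac{j-3}{a}.
$$
This means that $(j-2)(a-1)\geqslant 1$, a contradiction.

Now assume that (1) holds. Counting the monomials that are not divisible by a leading monomial of $Q$, we find $\theta=\tau/(a_1\cdots a_j)$ for the ring of $W$. By Lemma~\ref{lemma:Bishop},
$$
\tau\leqslant a_1\cdots a_j\leqslant\exp\Big(\sum(a_i-1)\Big)<3.
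$$
Hence $Q$ is a quadratic form. After a graded linear change of coordinates, we discard the variables that do not occur in $Q$. So we may assume that $Q$ is non-degenerate of rank $j\geqslant 3$, that $a_1\leqslant\dots\leqslant a_j$, and that $a_i+a_{j+1-i}=\tau$ for all $i$. Write $\tau=2(1+\epsilon)$. Then
$$
0\leqslant\epsilon\leqslant\frac1j,\qquad a_j\leqslant 1+2\epsilon.
$$
Lemma~\ref{lemma:Bishop} again gives $\tau\leqslant a_1\cdots a_j\leqslant(1+\epsilon)^j$. So $(1+\frac1j)^{j-1}\geqslant 2$, which forces $j\geqslant 5$.

Set $h=\lfloor\frac{j-1}{2}\rfloor\geqslant 2$. We may assume that
$$
Q=\sum_{i=1}^hx_ix_{j+1-i}+
\begin{cases}
x_{h+1}^2&\text{if $j$ is odd},\\
x_{h+1}x_{h+2}&\text{if $j$ is even}.
\end{cases}
$$
For $2\leqslant i\leqslant j-h$, put $y_i=x_i-c_ix_1$, where $c_i$ is the value of $x_i/x_1$ at a fixed general point of $Y$. If $j$ is even, replace $y_{h+2}$ by $y_{h+2}-y_{h+1}$. Then $\deg y_i\leqslant a_i$. Since $x_1,\dots,x_{j-1}$ are coordinates on $W\cap\{x_1\ne 0\}$, the functions $y_i$ are regular parameters along the component $Z$ of their zero locus that passes through the chosen point. The relation $Q=0$ becomes
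$$
-x_1\varphi=\sum_{i=2}^hy_ix_{j+1-i}+
\begin{cases}
y_{h+1}^2&\text{if $j$ is odd},\\
y_{h+1}^2+y_{h+1}y_{h+2}&\text{if $j$ is even},
\end{cases}
$$
where $\varphi$ is a linear form in $x_1,\dots,x_j$. In particular, $\deg\varphi\leqslant a_j$.

Set $\lambda_i=2$ for $i\leqslant h$ and $\lambda_i=1$ for $i>h$, and let $y_{h+1}$ be the first variable in the lexicographic order. Then the leading monomial of $\varphi$ is $y_{h+1}^2$. By Lemma~\ref{lemma:density}(3), we have $\mu_{h+1}\geqslant 2/a_j$, and $\mu_i\geqslant 1/a_i$ for the other indices. So Lemma~\ref{lemma:density}(1) gives
$$
\frac{2}{a_j}-1\leqslant 2\sum_{i=2}^h\Big(1-\frac1{a_i}\Big)+
\begin{cases}
0&\text{if $j$ is odd},\\
1-\frac{1}{a_{h+2}}&\text{if $j$ is even}.
\end{cases}
$$
Counted with multiplicity, the right hand side has $j-3$ terms. The average of the weights that occur in them is at most $1+\epsilon$. Indeed, $a_i\leqslant 1+\epsilon$ for $i\leqslant h$, and $a_h+a_{h+2}\leqslant\tau$ if $j$ is even. Since the function $1-1/a$ is concave and increasing, we obtain
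$$
\frac{1-2\epsilon}{1+2\epsilon}\leqslant\frac{(j-3)\epsilon}{1+\epsilon}\leqslant\frac{1-3\epsilon}{1+\epsilon}.
$$
The first inequality gives $\epsilon>0$. Comparing the outer terms, we get $1-\epsilon-2\epsilon^2\leqslant 1-\epsilon-6\epsilon^2$, which is a contradiction.
\end{proof}

We will apply Proposition in the following way.

\begin{lemma}
\label{lemma:coordinates}
Let $v$ be a valuation centered at a smooth closed point. Suppose that regular parameters $z_1,\dots,z_m$ maximize $\sum v(z_i)$. Then none of their initial forms is a polynomial in the others. If these initial forms are algebraically independent, then $v$ is monomial in $z_1,\dots,z_m$. If a torus acts and $v$ is invariant, the same holds for homogeneous parameters that maximize the sum among homogeneous ones.
\end{lemma}

\begin{proof}
Suppose that the initial form of $z_i$ is a polynomial $p$ in the other initial forms. We may take $p$ to be homogeneous for all gradings involved. Replacing $z_i$ by $z_i-p$ gives regular parameters with a larger sum, which is impossible. If the initial forms are algebraically independent, then the terms of the lowest weight in a power series cannot cancel, so $v$ is monomial.
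\end{proof}

\begin{proof}[Proof of Theorem C(1)]
For any regular parameters, the pair $(V,\mathrm{div}(z_1\cdots z_n))$ is log canonical near the point. Hence
$$
\sum v(z_i)\leqslant A_V(v)=n+v(\Delta)\leqslant n+1.
$$
The ring $\gr_v\mathcal{O}_V$ is finitely generated, so $v$ takes finitely many values below any bound. We can therefore choose parameters that maximize the sum. This ring defines a K-semistable cone whose Reeb vector has log discrepancy $n$. So Lemma~\ref{lemma:coordinates} and Proposition(1) show that $v$ is monomial. Finally, if $(V,(n+1)\Delta)$ is log canonical, then $(n+1)v(\Delta)\leqslant n+v(\Delta)$, so that $v(\Delta)\leqslant 1$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $v$ be the minimizer on $X$, scaled so that $A_X(v)=n$. By uniqueness, it is invariant under the maps $(x,y)\mapsto(tx,t^{-1}y)$ and $(x,y)\mapsto(y,x)$. The weight decomposition for the first action is
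$$
\mathcal{O}_X=\mathcal{O}_S\oplus\bigoplus_{k\geqslant 1}\mathcal{O}_Sx^k\oplus\bigoplus_{k\geqslant 1}\mathcal{O}_Sy^k.
$$
So $v$ is determined by its restriction $w$ to $\mathcal{O}_S$, and $v(x)=v(y)=w(f)/2$.

Let $z_1,\dots,z_m$ be regular parameters at $O$. The form $\frac{dx}{x}\wedge dz_1\wedge\dots\wedge dz_m$ generates $\omega_X$ near $P$. Dividing it by $z_1\cdots z_m$, we get a wedge product of logarithmic differentials, which has at most simple poles on every birational model. Therefore
$$
\sum w(z_i)\leqslant A_X(v)=m+1.
$$
Choose parameters that maximize this sum. By Lemma~\ref{lemma:coordinates} and Proposition(1), applied to $\gr_v\mathcal{O}_X$, the valuation $w$ is monomial. Hence $v=v_{z,a}$ with $a_i=w(z_i)$, and the K-semistable degeneration is $xy=f_a$. This proves Theorem~A, except for the assertion on the K-polystable degeneration, which we prove below.

Now let $f$ and $a$ be as in Theorem~B. Let $T$ be the torus generated by $\xi$ and by the action $(tx,t^{-1}y)$. The minimizer is $T$-invariant. Using homogeneous parameters in the argument above, we see that it is $v_{z,b}$ for some graded coordinates $z$ and some weights $b$. Recall that $(X,\xi)$ is K-semistable if and only if $\mathrm{wt}_\xi=v_{z,a}$ is a minimizer \cite{LX}.

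Suppose that $\mathbf{p}\in\Newt(f)$ in the coordinates $z$. Then $d_b\leqslant b\cdot\mathbf{p}$. The inequality of arithmetic and geometric means gives
$$
\sum b_i=\sum\frac{b_i}{a_i}+\frac{b\cdot\mathbf{p}}{d}\geqslant n\Big(\frac{d_b}{d}\prod\frac{b_i}{a_i}\Big)^{1/n}.
$$
By \eqref{eq:volume}, this says that $\hvol(v_{z,b})\geqslant\hvol(v_{z,a})$. So $(X,\xi)$ is K-semistable.

For the converse, take any graded coordinates. For $c\in\mathbb{R}^m$, it follows from \eqref{eq:volume} that
\begin{equation}
\label{eq:derivative}\tag{$\blacklozenge$}
\frac{d}{ds}\Big|_{s=0^+}\log\hvol(v_{z,a+sc})=\frac1d\Big(c\cdot\mathbf{p}-\min_{\alpha\in\Newt(f)}c\cdot\alpha\Big).
\end{equation}
If $\mathbf{p}\notin\Newt(f)$, this is negative for some $c$, so $(X,\xi)$ is not K-semistable.

From now on, suppose that $(X,\xi)$ is K-semistable. By \cite{LWX}, it has a $T$-equivariant special degeneration to a K-polystable cone $(X',\xi)$. The ring of $X'$ is the graded ring of a $T$-invariant valuation $v'$, and after twisting by a multiple of $\xi$ we may assume that $v'$ is centered at $P$. Choose graded coordinates that maximize $\sum v'(z_i)$. This is possible because the graded pieces of $\mathbb{C}[z]$ are finite-dimensional. The initial forms of the $z_i$ have $\xi$-weights $a_i$, and $\sum(a_i-1)=1$. By Lemma~\ref{lemma:coordinates} and Proposition(1), applied to $(X',\xi)$, the valuation $v'$ is monomial on $\mathbb{C}[z]$. The weight decomposition above now shows that
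$$
X'=\{xy=f_\Phi\}
$$
for some face $\Phi$ of $\Newt(f)$. This completes the proof of Theorem~A. Since $X'$ is K-semistable, we have $\mathbf{p}\in\Phi$. So the last condition in Theorem~B implies that $X\cong X'$ is K-polystable.

Conversely, suppose that $(X,\xi)$ is K-polystable, and let $\Phi$ be a face that contains $\mathbf{p}$. Choose an integer vector $c$ whose minimum on $\Newt(f)$ is attained exactly on $\Phi$. It defines a $T$-equivariant special degeneration of $X$ to $\{xy=f_\Phi\}$. Its Futaki invariant is a multiple of \eqref{eq:derivative}, which vanishes. Hence the two cones are $T$-equivariantly isomorphic. For the action $(tx,t^{-1}y)$, the ring of invariants is $\mathbb{C}[z]$, and the product of the spaces of weights $1$ and $-1$ is the ideal $(f)$, respectively $(f_\Phi)$. So a graded automorphism of $\mathbb{C}[z]$ maps $(f)$ to $(f_\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
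Call a valuation on $\mathbb{P}^n$ \emph{linear} if it is monomial in some homogeneous coordinates, with weights $b_0,\dots,b_n\geqslant 0$ whose minimum is zero. For such a valuation $v$,
$$
\beta_{\mathbb{P}^n,\Delta}(v)=\frac{\deg\Delta}{n+1}\sum b_i-v(\Delta),
$$
which is the Hilbert--Mumford weight of $\Delta$. So K-semistability implies GIT semistability, and K-polystability implies GIT polystability.

We need the following observation. Suppose that a divisorial valuation $v$ gives a special degeneration of $\mathbb{P}^n$ to a variety $V$, and let $L$ be the limit of the hyperplane class. Suppose that $(V,\Delta_V)$ is K-semistable for some boundary $\Delta_V$ with
$$
-K_V-\Delta_V\sim_{\mathbb{Q}}\iota L,\qquad\iota>\frac{n^2-1}{n}.
$$
Then $v$ is linear. Indeed, the cone over $(V,\Delta_V)$ has the ring $\gr_v\mathbb{C}[x_0,\dots,x_n]$ and is K-semistable. Its elements of degree one have weight $a=\frac{n+1}{\iota}$, and $(n-1)(a-1)<1$. Take a basis of linear forms compatible with $v$. By Proposition(2), their initial forms are algebraically independent.

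Suppose now that $\Delta$ is GIT semistable. Then its multiplicity at every point is at most $\frac{n}{n+1}\deg\Delta<1$, so $(\mathbb{P}^n,\Delta)$ is klt. Note that
$$
n+1-\deg\Delta>\frac{n^2-1}{n}.
$$
The function $\delta(s)=\delta(\mathbb{P}^n,s\Delta)$ is continuous on $[0,1]$, and $\delta(0)=1$. If $\delta(1)<1$, we can therefore find a rational $s\in(0,1]$ such that $\delta(s)<1$ and
$$
\iota:=\delta(s)\big(n+1-s\deg\Delta\big)>\frac{n^2-1}{n}.
$$
By \cite{LXZ,BLZ}, the number $\delta(s)$ is computed by a divisorial valuation $v$, which gives a special degeneration $(V,s\Delta_0)$ with the same $\delta$-invariant. By \cite[Theorem~1.8]{LXZ}, the pair $(V,s\Delta_0+(1-\delta(s))D)$ is K-semistable for some effective $D\sim_{\mathbb{Q}}-K_V-s\Delta_0$. The observation shows that $v$ is linear. But $\beta_{\mathbb{P}^n,s\Delta}(v)<0$, which contradicts the GIT semistability of $\Delta$. Hence $(\mathbb{P}^n,\Delta)$ is K-semistable.

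Finally, suppose that $\Delta$ is GIT polystable. By \cite{LWX}, the pair $(\mathbb{P}^n,\Delta)$ has a special degeneration to a K-polystable pair. If it is non-trivial, it is given by a valuation $v$ with $\beta(v)=0$, and $v$ is linear by the observation. So the degeneration is $(\mathbb{P}^n,\Delta_0)$, where $\Delta_0$ is the limit of $\Delta$ under a one-parameter subgroup of Hilbert--Mumford weight zero. Since $\Delta$ is GIT polystable, it is projectively equivalent to $\Delta_0$. Thus $(\mathbb{P}^n,\Delta)$ is K-polystable.
\end{proof}

\end{document}
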